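\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Topological generators and the DL--condition]{Topological generators of $L^0(\mu,\T)$ and the DL--condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Junco and Lema\'nczyk proved that convolutions of the maximal spectral types of powers of a generic measure preserving transformation are mutually singular. Etedadialiabadi characterized the continuous unitary representations of $L^0(\mu,\T)$ that have the analogous property, the DL--condition, in terms of the measures in Solecki's decomposition. We give a short, elementary proof of this characterization. It rests on the observation that a topological generator of $L^0(\mu,\T)$ takes multiplicatively independent values off a null set. The proof also shows that the DL--condition can be tested at any single topological generator.
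\end{abstract}

\maketitle

\section{Introduction}

Write $\sigma_u$ for the maximal spectral type of a unitary operator $u$. Let $u$ be the Koopman operator of a generic measure preserving transformation, acting on the functions of mean zero. By a theorem of del Junco--Lema\'nczyk \cite{DL},
\begin{equation}\label{dl}
\sigma_{u^{k(1)}}\ast\cdots\ast\sigma_{u^{k(l)}}\ \perp\ \sigma_{u^{k'(1)}}\ast\cdots\ast\sigma_{u^{k'(l')}}
\end{equation}
whenever $\bk=(k(1),\dots,k(l))$ and $\bk'=(k'(1),\dots,k'(l'))$ are tuples of positive integers that are not rearrangements of each other.

Etedadialiabadi \cite{E} studied this property for continuous unitary representations $\Phi$ of $L^0(\mu,\T)$, the group of measurable functions with values in the circle. Such a representation satisfies the \textbf{DL--condition} if $u=\Phi(f)$ has the property above for a generic $f$. By Solecki \cite{S1}, $\Phi$ is described, apart from its fixed vectors, by a family of measures on finite powers of the underlying space. The main theorem of \cite{E}, Theorem 4.4 there, expresses the DL--condition as a system of orthogonality relations between products of these measures. It was motivated by the question of Glasner and Weiss whether a generic measure preserving transformation generates a closed group isomorphic to $L^0(\mu,\T)$. Solecki \cite{S2}, who also restates the theorem, later answered that question in the negative.

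In this paper we give a short proof of Etedadialiabadi's theorem. We prove it separately for each pair $\bk,\bk'$ of tuples of non-zero integers, and with one explicit dense $G_\delta$ set, the topological generators, that serves for all representations. Working with one pair at a time also resolves a discrepancy about signs in the original statement (Remark \ref{signs}).

The only earlier proof that we know is the one in \cite{E}. Most of its work goes into showing that the values of a generic $f$ satisfy no unexpected multiplicative relations \cite[Theorem 3.8]{E}. There one proves category estimates for tuples of functions, sorts pairs of tuples of points by their pattern of coincidences, localizes to products of basic open sets, and transfers the estimates along category preserving maps. We replace all of these steps by one remark. \emph{A multiplicative relation among the values of $f$ passes to every pointwise limit of powers of $f$, and for a generic $f$ every function is such a limit almost everywhere.} Besides basic spectral theory, the proof needs only the theorems of Baire, Fubini and Lusin.

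The ingredients have a history. Glasner \cite{G} proved that $L^0(\mu,\T)$ is monothetic, and Melleray--Tsankov \cite[Section 2]{MT} proved that its generic element is a topological generator; we include a proof by taking roots. Lemma \ref{indep} is a measurable version of the classical fact that Kronecker sets are independent. The use of independence to make convolutions singular goes back at least to Hewitt--Kakutani \cite{HK}; see \cite[Chapter 5]{R} for both. Kaufman \cite{K} obtained Kronecker sets as ranges of generic functions. The reduction to push-forward measures in Section 5, and the easy direction of Theorem \ref{crit}, follow \cite[Section 5]{E}. Our contribution is to notice that topological generators supply all the genericity that the theorem needs.

In Section 3 we prove a criterion for two push-forward measures to be singular. The main theorem is stated in Section 4 and derived from the criterion in Section 5. Section 6 contains an application to generic unitary operators.

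\section{Preliminaries}

Let $\mu$ be a non-atomic Borel probability measure on a standard Borel space $X$. Everything below is invariant under Borel isomorphisms, so we may take $X=[0,1]$. The group $L^0(\mu,\T)$ consists of the $\mu$-classes of Borel functions $X\to\T$, and is Polish under convergence in measure. We work with Borel representatives. An element $f$ is a \textbf{generator} if $\{f^n:n\in\Z\}$ is dense in $L^0(\mu,\T)$.

We keep the notation of \cite{E}. For a tuple $\kappa=(k_1,\dots,k_t)$ of non-zero integers, put $|\kappa|=t$ and
\[
f^\kappa(x)=f(x_1)^{k_1}\cdots f(x_t)^{k_t},\qquad x\in X^t.
\]
The concatenation of two tuples is written $\kappa+\kappa'$, and $d\kappa=(dk_1,\dots,dk_t)$. For a permutation $r\in S_t$, let $r(x)=(x_{r(1)},\dots,x_{r(t)})$, and define $r(\kappa)$ in the same way. If $\lambda$ is a measure on $X^t$, then $r(\lambda)$ is its push-forward under $r$. Directly from the definitions,
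\begin{gather}
f^{r(\kappa)}\circ r=f^\kappa,\label{perm}\\
(f^\kappa)_*\lambda\ \ast\ (f^{\kappa'})_*\lambda'=(f^{\kappa+\kappa'})_*(\lambda\times\lambda').\label{conv}
\end{gather}

For $Y\subseteq X$, let $Y^{(t)}$ be the set of tuples in $Y^t$ with pairwise distinct entries.

\begin{defn}
A finite Borel measure $\lambda$ on $X^t$ is \textbf{admissible} if it is concentrated on $X^{(t)}$ and its $t$ marginals are absolutely continuous with respect to $\mu$.
\end{defn}

Such a $\lambda$ is concentrated on $Y^{(t)}$ for every $\mu$-conull Borel set $Y$, and $(f^\kappa)_*\lambda$ depends only on the class of $f$. A product $\lambda\times\lambda'$ of admissible measures is admissible. Indeed, the only point to check is that each set $\{(x,y):x_a=y_b\}$ is null, and this follows from Fubini's theorem because the marginals of $\lambda$ have no atoms.

\section{Generic functions in $L^0(\mu,\T)$}

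The following criterion is the core of the paper.

\begin{thm}\label{crit}
Let $\kappa,\kappa'$ be tuples of non-zero integers of lengths $t,t'$, and let $\lambda,\lambda'$ be admissible measures on $X^t,X^{t'}$. Put $R=\{r\in S_t:\kappa=r(\kappa')\}$, with $R=\emptyset$ if $t\neq t'$. Consider the statements
\begin{enumerate}
\item[(a)] $(f^\kappa)_*\lambda\perp(f^{\kappa'})_*\lambda'$;
\item[(b)] $\lambda\perp r(\lambda')$ for all $r\in R$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)} for every $f\in L^0(\mu,\T)$, and {\rm(b)} implies {\rm(a)} for every generator $f$.
\end{thm}

We first prove two lemmas about generators. One shows that they are generic, and the other is used to prove Theorem \ref{crit}.

\begin{lem}\label{gen}
The generators form a dense $G_\delta$ subset of $L^0(\mu,\T)$.
\end{lem}

\begin{proof}
The set of generators is the intersection of the open sets $\bigcup_{n\in\Z}\{f:f^n\in U\}$, where $U$ runs over the non-empty members of a countable base. By Baire's theorem, it suffices to show that each of these sets is dense. Take $g\in U$ and any $f\in L^0(\mu,\T)$. For $n\geq1$ write $gf^{-n}=e^{i\theta_n}$ with $\theta_n\colon X\to(-\pi,\pi]$ Borel, and let $f_n=fe^{i\theta_n/n}$. Then $f_n^n=g\in U$ and $|f_n-f|\leq\pi/n$.
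\end{proof}

\begin{lem}\label{indep}
For every generator $f$ there is a $\mu$-conull Borel set $Y\subseteq X$ with the following property. If $\kappa,\kappa'$ are tuples of non-zero integers of lengths $t,t'$, and
\[
f^\kappa(x)=f^{\kappa'}(y)\qquad\text{with } x\in Y^{(t)},\ y\in Y^{(t')},
\]
then $t=t'$ and there is $r\in S_t$ with $x=r(y)$ and $\kappa=r(\kappa')$.
\end{lem}

\begin{proof}
For a closed interval $I\subseteq[0,1]$ with rational endpoints, let $g_I$ equal $e^{i}$ on $I$ and $1$ elsewhere. Some sequence of powers of $f$ converges to $g_I$ in measure, so a subsequence converges almost everywhere. Choose one such subsequence for each $I$, and let $Y$ be the conull Borel set on which all of them converge to their respective $g_I$.

Suppose that $f^\kappa(x)=f^{\kappa'}(y)$ as in the statement. Raising this equality to the powers chosen for $I$ and passing to the limit gives $g_I^\kappa(x)=g_I^{\kappa'}(y)$. Since $e^i$ is not a root of unity,
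\[
\sum_{a\,:\,x_a\in I}k_a=\sum_{b\,:\,y_b\in I}k'_b\qquad\text{for every } I.
\]
Given $a$, take $I$ that meets the finite set $\{x_1,\dots,x_t,y_1,\dots,y_{t'}\}$ in the point $x_a$ alone. The left side is then $k_a\neq0$. Hence $x_a=y_b$ for a unique $b=r(a)$, and $k_a=k'_b$. Symmetrically, each $y_b$ equals a unique $x_a$, so $r$ is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Assume (a), and let $r\in R$. By \eqref{perm}, $(f^{\kappa'})_*\lambda'=(f^\kappa)_*r(\lambda')$. Thus $\lambda$ and $r(\lambda')$ have mutually singular images under the single map $f^\kappa$, so they are mutually singular.

Now assume (b), let $f$ be a generator, and take $Y$ from Lemma \ref{indep}. By (b) and admissibility, $\lambda$ is concentrated on a Borel set $F\subseteq Y^{(t)}$ with $r(\lambda')(F)=0$ for all $r\in R$. By Lusin's theorem, we may shrink $F$ to a countable union of compact sets on each of which $f^\kappa$ is continuous. Then $B=f^\kappa(F)$ is $\sigma$-compact, hence Borel, and $(f^\kappa)_*\lambda$ is concentrated on $B$. If $y\in Y^{(t')}$ and $f^{\kappa'}(y)\in B$, then Lemma \ref{indep} gives $r(y)\in F$ for some $r\in R$. Since $\lambda'$ is concentrated on $Y^{(t')}$,
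\[
\big((f^{\kappa'})_*\lambda'\big)(B)\leq\sum_{r\in R}r(\lambda')(F)=0.\qedhere
\]
\end{proof}

\section{The DL--condition}

\begin{defn}[\cite{E}]\label{defDL}
A continuous unitary representation $\Phi$ of $L^0(\mu,\T)$ satisfies the \textbf{DL--condition} if, for all $f$ in some dense $G_\delta$ set, the operator $u=\Phi(f)$ satisfies \eqref{dl} for all tuples $\bk,\bk'$ of positive integers that are not rearrangements of each other.
\end{defn}

Let $S$ be the countable set of non-empty, non-decreasing tuples of non-zero integers. For $\kappa\in S$ and an admissible $\lambda$ on $X^{|\kappa|}$, let $\sigma(\kappa,\lambda)$ be the representation on $L^2(\lambda)$ in which $f$ acts as multiplication by $f^\kappa$. Solecki \cite[Theorem 2.1]{S1} proved that every continuous unitary representation of $L^0(\mu,\T)$ on a separable Hilbert space, restricted to the orthogonal complement of its fixed vectors, has the form
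\begin{equation}\label{form}
\Phi=\bigoplus_{\kappa\in S,\ j\geq1}\sigma(\kappa,\lambda_\kappa^j),
\qquad\lambda_\kappa^1\gg\lambda_\kappa^2\gg\cdots,
\end{equation}
where the measures $\lambda_\kappa^j$ are admissible and may be zero. As in \cite{E}, we start from a representation given in this form, so Solecki's theorem is not used in the proof. We write $\lambda_\kappa=\lambda_\kappa^1$.

\begin{thm}\label{main}
Let $\Phi$ be as in \eqref{form}. For any tuples $\bk=(k(1),\dots,k(l))$ and $\bk'=(k'(1),\dots,k'(l'))$ of non-zero integers, the following are equivalent.
\begin{enumerate}
\item[(i)] The relation \eqref{dl} holds for $u=\Phi(f)$ for some $f\in L^0(\mu,\T)$.
\item[(ii)] The relation \eqref{dl} holds for $u=\Phi(f)$ for every generator $f$.
\item[(iii)] We have
\[
\lambda_{\kappa_1}\times\cdots\times\lambda_{\kappa_l}\ \perp\ r\big(\lambda_{\kappa'_1}\times\cdots\times\lambda_{\kappa'_{l'}}\big)
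\]
for all $\kappa_1,\dots,\kappa_l,\kappa'_1,\dots,\kappa'_{l'}\in S$ and all permutations $r$ such that
\[
k(1)\kappa_1+\cdots+k(l)\kappa_l=r\big(k'(1)\kappa'_1+\cdots+k'(l')\kappa'_{l'}\big).
\]
\end{enumerate}
Consequently, $\Phi$ satisfies the DL--condition if and only if {\rm(iii)} holds for all tuples $\bk,\bk'$ of positive integers that are not rearrangements of each other. This remains true if ``positive'' is replaced by ``non-zero'' both here and in Definition \ref{defDL}.
\end{thm}

\begin{rem}\label{signs}
In the arXiv version of \cite{E}, the DL--condition is defined with positive exponents, while Theorem 4.4 asks for (iii) with non-zero exponents. The ``if'' direction of that mixed statement is contained in Theorem \ref{main}. The ``only if'' direction requires the same range of exponents on both sides, as the example
\[
\Phi=\sigma((1),\mu)\oplus\sigma((-1),\mu)
\]
shows. Here $\lambda_\kappa=0$ unless $\kappa=(\pm1)$. If $\bk,\bk'$ are positive and not rearrangements of each other, then $(\pm k(1),\dots,\pm k(l))$ is never a rearrangement of $(\pm k'(1),\dots,\pm k'(l'))$. So (iii) holds, and $\Phi$ satisfies the DL--condition. But for $\bk=\kappa_1=(1)$ and $\bk'=\kappa'_1=(-1)$, condition (iii) would require $\mu\perp\mu$. Theorem \ref{main} covers both consistent readings.
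\end{rem}

\section{Proof of Theorem \ref{main}}

Fix $f\in L^0(\mu,\T)$, and choose $c_\kappa>0$ with $\sum_\kappa c_\kappa\lambda_\kappa(X^{|\kappa|})<\infty$. For $k\neq0$, the operator $\Phi(f)^k$ acts on $L^2(\lambda_\kappa^j)$ as multiplication by $f^{k\kappa}$. Its spectral projection for a Borel set $B\subseteq\T$ therefore acts there as multiplication by $1_B\circ f^{k\kappa}$. Since $\lambda_\kappa^j\ll\lambda_\kappa$, this projection is zero exactly when $B$ is null for all the measures $(f^{k\kappa})_*\lambda_\kappa$. In other words,
\[
\sigma_{\Phi(f)^k}\ \sim\ \sum_{\kappa\in S}c_\kappa\,(f^{k\kappa})_*\lambda_\kappa ,
\]
where $\sim$ denotes mutual absolute continuity. Convolution respects $\sim$, so \eqref{conv} gives
\[
\sigma_{\Phi(f)^{k(1)}}\ast\cdots\ast\sigma_{\Phi(f)^{k(l)}}\ \sim
\sum_{\kappa_1,\dots,\kappa_l\in S}c_{\kappa_1}\cdots c_{\kappa_l}\,
\big(f^{k(1)\kappa_1+\cdots+k(l)\kappa_l}\big)_*(\lambda_{\kappa_1}\times\cdots\times\lambda_{\kappa_l}),
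\]
and likewise for $\bk'$.

Two countable sums of positive measures are mutually singular if and only if every term of one is singular to every term of the other. Hence \eqref{dl} holds for $u=\Phi(f)$ if and only if statement (a) of Theorem \ref{crit} holds for all data of the form
\begin{align*}
\kappa&=k(1)\kappa_1+\cdots+k(l)\kappa_l, & \lambda&=\lambda_{\kappa_1}\times\cdots\times\lambda_{\kappa_l},\\
\kappa'&=k'(1)\kappa'_1+\cdots+k'(l')\kappa'_{l'}, & \lambda'&=\lambda_{\kappa'_1}\times\cdots\times\lambda_{\kappa'_{l'}}.
\end{align*}
These product measures are admissible, and (iii) says precisely that statement (b) holds for the same data. So Theorem \ref{crit} gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii). Generators exist by Lemma \ref{gen}, which gives (ii)$\Rightarrow$(i).

Finally, the DL--condition yields (i), and hence (iii), for every pair $\bk,\bk'$ that it concerns. Conversely, if (iii) holds for all these pairs, then so does (ii), and the set of generators is the required dense $G_\delta$ set by Lemma \ref{gen}. This applies equally to positive and to non-zero exponents. \qed

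\section{Generic unitary operators}

Since Theorem \ref{main} applies to every generator, it also shortens the proof of \cite[Corollary 6.1]{E}: the Kuratowski--Ulam type theorem used there is no longer needed. Let $\mathcal U(H)$ be the unitary group of a separable infinite dimensional Hilbert space, with the strong topology.

\begin{cor}
A generic $u\in\mathcal U(H)$ satisfies \eqref{dl} for all tuples $\bk,\bk'$ of non-zero integers that are not rearrangements of each other.
\end{cor}

\begin{proof}
Melleray--Tsankov \cite[proof of Theorem 4.4, with $\Gamma=\Z$]{MT} show that a generic $u$ is unitarily equivalent to multiplication by $f(z)=z$ on $L^2(\T,\nu)$, where $\nu$ is a non-atomic probability measure and $f$ is a generator of $L^0(\nu,\T)$. Apply Theorem \ref{main} with $(X,\mu)=(\T,\nu)$ and $\Phi=\sigma((1),\nu)$. Only $\lambda_{(1)}$ is non-zero, so (iii) holds whenever $\bk$ is not a rearrangement of $\bk'$. The conclusion is then (ii).
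\end{proof}

\end{document}
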